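# Sharp Revenue Guarantees for the Strategic Pandora Box

Claude

*Autonomous unpublished manuscript*

## Abstract

Sompolinsky, Newman, Wang, and Parkes model the choice among pending conditional transactions as Strategic Pandora, a discounted search problem whose agents disagree about success probabilities. With discount factor $\delta$ and competition parameters $\alpha,\beta$, they show that their mechanisms RW and RWSP earn $\Omega(\alpha(1-\delta)^2)$ and $\Omega(\alpha\beta(1-\delta)^3)$ fractions of the dynamic No-Betting Revenue benchmark. We prove that, under the same hypotheses, the correct orders are $\min\{\alpha,1-\delta\}$ and $\beta\min\{\alpha,1-\delta\}$. As the number of competitors per box grows, the worst-case pure-equilibrium ratios converge exponentially fast to exactly
$$\Gamma=\frac{\alpha(1-\delta)}{1-\delta+\delta\alpha}\qquad\text{and}\qquad\beta\Gamma .$$
The guarantees hold for every tie rule and any number of boxes. For RW, $O(1/(1-\delta))$ competitors per box secure a constant fraction of $\Gamma$ even in coarse correlated equilibrium. This order is necessary for a guarantee that covers all tie rules.

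## 1 Introduction

Suppose an engine holds standing orders for offline users, and each condition it checks reduces the value of the eventual transaction by one percent. Suppose also that every condition attracts many agents who consider it at least half as likely as its most optimistic bidder does. The theorem of Sompolinsky, Newman, Wang, and Parkes (2026), hereafter SNWP, guarantees that their reported-Weitzman mechanism earns $1/40{,}000$ of the benchmark revenue once each condition has 529 such agents. We raise this guarantee to $1/3939$ in the same market, and to $1/108$ with 2000 agents. No number of agents can raise it above $1/101$.

### 1.1 Existing guarantees

Write $d=1-\delta$, and call the number of close competitors on each box the *depth*. SNWP prove three bounds, which to our knowledge are the best available. The depths below are asymptotic as $d\to0$.

| Setting | SNWP guarantee | SNWP depth | Our guarantee | Our depth |
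|---|---|---|---|---|
| RW, pure | $\Omega(\alpha d^2)$ | $O(d^{-1}\log\frac1d)$ | $(1-\varepsilon)\Gamma$ | $O(d^{-1}\log\frac2\varepsilon)$ |
| RWSP, pure | $\Omega(\alpha\beta d^3)$ | $O(\frac1{\alpha\beta d^2}\log\frac1{\alpha\beta d})$ | $(1-\varepsilon)\beta\Gamma$ | $O(d^{-1}\log\frac2{\varepsilon\beta})$ |
| RW, mixed | $\Omega(\alpha d^3)$ | $O(d^{-2}\log\frac1d)$ | $\Omega(\Gamma)$ | $O(d^{-1})$ |

The first two rows are their Theorems 2 and 5. The third combines their Appendix D with their benchmark cap. Since $\max\{\alpha,d\}\le d+\delta\alpha\le\alpha+d$,
$$\tfrac12\min\{\alpha,d\}\le\Gamma\le\min\{\alpha,d\}.$$

### 1.2 Our contributions

- We show that equilibrium revenue approaches the Weitzman value of the $K$-th highest beliefs, instance by instance. The main revenue bounds of SNWP use the first payment and the competition on one box. Ours use the whole inspection order and the competition on every box.
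- We identify $\Gamma$ and $\beta\Gamma$ as the exact limiting ratios. One family of equilibria proves tightness for both mechanisms.
- We extend the RW guarantee to coarse correlated equilibria and determine the order of the depth it requires.

## 2 Strategic Pandora and the Two Mechanisms

The model, mechanisms, and benchmark are those of SNWP.

### 2.1 Discounted search

There are $M$ independent boxes. Box $j$ succeeds with probability $p_j$ and is then worth $y_j\ge0$. Search stops at the first success, and $0<\delta<1$. Define
$$W(p,y;\pi)=\sum_{t=1}^M\Bigl(\prod_{s<t}\delta(1-p_{\pi_s})\Bigr)p_{\pi_t}y_{\pi_t},\qquad W(p,y)=\max_\pi W(p,y;\pi).$$
We call the product in parentheses the *reach* of position $t$. Any order that sorts the indices $z(p_j,y_j)=p_jy_j/(d+\delta p_j)$ decreasingly attains the maximum (Weitzman 1979; SNWP, Lemma 1).

For a nonnegative vector $e$, put $S(e)=\max_\pi\sum_t\delta^{t-1}e_{\pi_t}$. Then $S(e)\le\sum_je_j$ and $S(e)\le\max_je_j/d$. Products of vectors are coordinatewise.

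**Lemma 1** (Search values). *Let $p,r\in[0,1]^M$, $\theta\in[0,1]$, and $\alpha\in(0,1]$.*

*(a) We have*
$$W(p,y)=\int_0^\infty\Bigl(1-\prod_{j:\,z(p_j,y_j)>\ell}\delta(1-p_j)\Bigr)\,\mathrm d\ell .$$
*In particular, $W$ is nondecreasing in $p$ and $y$ and is at most the largest index.*

*(b) $\theta W(p,y)\le W(r,y)+S\bigl((\theta p-r)_+\,y\bigr)$.*

*(c) $W(\alpha p,y)\ge\Gamma\,S(py)$.*

Appendix A gives the proof.

### 2.2 Agents and mechanisms

Agent $i$ of $n$ believes that box $j$ succeeds with probability $p_i^j\in(0,1)$, independently across boxes, and evaluates its payoff under this belief. It reports $q_i^j\in[0,1]$. Both mechanisms adopt $\widehat q_j=\max_iq_i^j$ and appoint an agent attaining this maximum as the *reader* of $j$. They give each box a price $y_j$ and inspect in decreasing order of $\zeta_j=z(\widehat q_j,y_j)$. Write $k\prec j$ when $k$ is inspected before $j$.

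**RW (known values).** The price is the public value $v_j>0$. The reader pays $\widehat q_jy_j\prod_{k\prec j}\delta(1-\widehat q_k)$ up front. It receives $y_j$ if $j$ is the first success.

**RWSP (reported values).** Agent $i$ also has a private value $v_i^j\ge0$ and submits a nonnegative value bid. A highest bidder is the *writer*, and $y_j$ is the second-highest bid. Reader $i$ pays $\widehat q_jy_j\prod_{k\prec j}\delta(1-q_i^k)$ up front. If $j$ is the first success, the writer obtains its value and pays $y_j$ to the reader.

Payoffs at position $t$ are discounted by $\delta^{t-1}$, and revenue is the total up-front payment. Thus
$$\operatorname{Rev}_{\rm RW}=W(\widehat q,v),\qquad\operatorname{Rev}_{\rm RWSP}\ge W(\widehat q,y).$$

RWSP resolves a tie in one kind of report by the other kind. Our guarantees allow all remaining ties, in either mechanism, to depend arbitrarily on reports and types.

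### 2.3 Competition

Let $p^{[K]}_j$ be the $K$-th highest belief on box $j$. Probability competition at depth $K$, written (PC-$K$), means that $n\ge K$ and $p^{[K]}\ge\alpha p^{[1]}$.

Under reported values, put $v_j^{\max}=\max_iv_i^j$. *Qualified value competition* with parameter $\beta\in(0,1]$ means that the second-highest true value on each box is at least $\beta v_j^{\max}$. A report profile is *writer-allocation Envy-Free* if, on each box, the writer's true value is at least $y_j$ and every other agent's is at most $y_j$. One of the two highest-value agents is not the writer, so these conditions together imply
$$y_j\ge\beta v_j^{\max}\quad\text{for every }j.\tag{FLOOR}$$

## 3 The Dynamic No-Betting Revenue Benchmark

A benchmark outcome inspects boxes in some order and allocates the value of the first success. It may include contingent transfers among agents that balance at every decision. Let $U_{i,t}$ be agent $i$'s discounted payoff from decision $t$, which is zero if that decision is not reached. Let $\mathcal P$ be the set of product priors whose $j$-th marginal lies in $[\min_ip_i^j,\max_ip_i^j]$.

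The outcome satisfies *dynamic NBR* if its revenue is a deterministic, nonnegative sum of up-front payments, each agent has nonnegative utility under its own belief, and
$$\operatorname{Rev}\le\sum_t\sup_{\nu\in\mathcal P}\mathbb E_\nu\Bigl[\sum_iU_{i,t}\Bigr].\tag{CERT}$$
At a given type profile, $\operatorname{OPT}$ is the supremum of revenue over all mechanisms and their pure equilibria whose outcomes satisfy dynamic NBR. This is $\operatorname{OPT}_{\rm DNBR}$ of SNWP under known values and $\operatorname{OPT}_{\rm RV\text{-}DNBR}$ under reported values.

Transfers cancel in (CERT), so box $j$ in position $t$ contributes at most $\delta^{t-1}p_j^{[1]}v_j^{\max}$, where $v^{\max}=v$ under known values. As in Appendix B of SNWP, this gives $\operatorname{OPT}\le S(p^{[1]}v^{\max})$. Lemma 1 then shows that, under (PC-$K$),
$$W(p^{[K]},v^{\max})\ge\Gamma\,S(p^{[1]}v^{\max})\ge\Gamma\operatorname{OPT}.\tag{CAP}$$

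## 4 Sharp Revenue Guarantees

### 4.1 Known box values

Let $L_0=\min\{L\ge1:\delta^L\le d/2\}$ and $K_0=\max\{3,L_0+1\}$. This is the depth at which SNWP prove the ratio $\alpha d^2/2$.

**Theorem 2** (Sharp known-values comparison). *For every tie rule and every $K\le n$, each pure equilibrium of RW satisfies*
$$\operatorname{Rev}_{\rm RW}\ge\bigl(1-9e^{-dK/4}\bigr)\,W(p^{[K]},v).$$
*Under (PC-$K$), therefore,*
$$\operatorname{Rev}_{\rm RW}\ge\bigl(1-9e^{-dK/4}\bigr)\,\Gamma\operatorname{OPT}.\tag{KV-SHARP}$$
*Moreover, $\operatorname{Rev}_{\rm RW}\ge\Gamma\operatorname{OPT}/39$ under (PC-$K_0$), and $\operatorname{Rev}_{\rm RW}\ge\alpha d^3\operatorname{OPT}/2$ under (PC-$2$).*

Because $d\ge\delta\ln(1/\delta)$, the error term at $K=K_0$ is at most $9(d/2)^{\delta/4}$. The hypotheses of SNWP thus already give the ratio $(1-o(1))\Gamma$ as $\delta\to1$, uniformly in $\alpha$.

The main obstacle is disagreement about reach. A rival may ignore an underpriced box because it expects search to end earlier. We show that a rival with little equilibrium utility cannot hold this view, since it would then profit by taking over the earlier boxes. Once its reach is controlled, its utility bounds the total underpricing that it perceives. Averaging over rivals removes a further factor $1/d$. Appendix B develops the deviations, and Appendix C proves the theorem.

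**Why $\Gamma$ cannot be improved.** Let one agent be nearly certain that every box succeeds, while its rivals assign each box probability about $\alpha$. With unit values, RW can earn as little as $z(\alpha,1)$. One additional pessimistic agent lets the benchmark approach $1/d$.

**Proposition 3** (Tightness). *Fix $\alpha,\beta,\delta$, a depth $K$, and $\varepsilon>0$.*

*(a) Some instance satisfying (PC-$K$) has a pure RW equilibrium with revenue at most $(\Gamma+\varepsilon)\operatorname{OPT}$.*

*(b) Some instance satisfying (PC-$K$) and qualified value competition has a pure, writer-allocation Envy-Free RWSP equilibrium with revenue at most $(\beta\Gamma+\varepsilon)\operatorname{OPT}$.*

*Both equilibria use fixed tie priorities and interior probability reports, and every reader has nonnegative surplus on each of its boxes.*

Nonnegative surplus on each box is the property that SNWP obtain from their favorable tie rule and use to prove dynamic NBR membership. Appendix D gives the construction.

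**Why the depth cannot be reduced.** Theorem 2 secures a constant fraction of $\Gamma$ at depth $O(1/d)$. No smaller order suffices, even for the *report-blind* tie rules of SNWP. Such rules may use identities, tied sets, and other selected roles, but not the numerical level of a tie.

**Proposition 4** (Necessary depth). *Let $2\le K\le1/(8d)$ and $\alpha\le d$. There are an instance satisfying (PC-$K$), a report-blind tie rule, and a pure RW equilibrium with*
$$\operatorname{Rev}_{\rm RW}\le120\,Kd\;\Gamma\operatorname{OPT}.$$

Appendix E proves the proposition.

**Beyond pure equilibrium.** A *coarse correlated equilibrium* is a distribution over report profiles at which no agent gains in expectation by switching to a fixed report vector. Every mixed Nash equilibrium is one.

**Theorem 5** (Coarse correlated equilibria). *Let $512/d\le K\le n$. For every tie rule, each coarse correlated equilibrium of RW satisfies*
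$$\mathbb E[\operatorname{Rev}_{\rm RW}]\ge W(p^{[K]},v)/544 .$$
*Under (PC-$K$), its expected revenue is at least $\Gamma\operatorname{OPT}/544$.*

Appendix F gives the proof.

### 4.2 Reported values

In RWSP, a deviator can bid just below every price. This leaves prices almost unchanged and keeps it out of costly writer roles. It can also report just below the adopted probabilities of earlier boxes, which brings its payments down to those of RW. The known-values argument then applies at the equilibrium prices.

**Theorem 6** (Sharp reported-values comparison). *For every tie rule and every $K\le n$, each pure RWSP equilibrium satisfying (FLOOR) has*
$$\operatorname{Rev}_{\rm RWSP}\ge\bigl(1-9\beta^{-1/4}e^{-dK/8}\bigr)\,W(p^{[K]},y).$$
*In particular, under (PC-$K$), qualified value competition, and writer-allocation Envy-Free,*
$$\operatorname{Rev}_{\rm RWSP}\ge\bigl(1-9\beta^{-1/4}e^{-dK/8}\bigr)\,\beta\Gamma\operatorname{OPT}.\tag{RV-SHARP}$$

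Appendix C proves Theorem 6 together with Theorem 2.

The depth in equation (H.2) of SNWP is at least $16L/(\beta d)$, where $L=\lceil\ln8/\ln(1/\delta)\rceil$. If $\delta>1/8$, then $L\ge2$, and our error term at that depth is at most $9\beta^{-1/4}e^{-4/\beta}\le9e^{-4}<1/6$. Their hypotheses therefore give the ratio $\frac56\beta\Gamma$, within a factor $6/5$ of the best possible. If $\delta\le1/8$, their own coefficient is at least $(1-e^{-1})\alpha\beta d^3/4\ge\beta\Gamma/10$.

### 4.3 Scope of the guarantees

Like the theorems they strengthen, these results concern equilibria that exist. We do not settle universal pure-equilibrium existence, and we do not treat mixed equilibria of RWSP. The exact ratio at depths far below $1/d$ remains open. Proposition 4 uses a tie rule that links different boxes, so fixed priorities might permit a smaller depth.

## 5 Related Work

**Strategic Pandora.** Besides the model, we take three ideas from SNWP. Their Lemma C.1 bounds the utility of an agent with no early role, their Appendix B caps the benchmark, and their Section 3.1 uses opposing transfers to secure participation. Their benchmark adapts the no-betting criterion of Gilboa, Samuelson, and Schmeidler (2014). Chawla et al. (2026) study a different revenue problem, in which a seller posts inspection prices to one searcher.

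**Index formulas.** Weitzman (1979) derives the optimal search order. Lemma 1(a) is a special case of the classical representation of an index policy's value (Whittle 1980; Weber 1992). Kleinberg, Waggoner, and Weyl (2016) use a related amortization to analyze auctions with search.

**Equilibrium revenue.** Hartline, Hoy, and Taggart (2014) bound revenue through the prices that deviators face. Fixed shaded deviations, as in Appendix F, are a standard tool of smoothness analysis (Syrgkanis and Tardos 2013). For a single item, Feldman, Lucier, and Nisan (2016) show that coarse equilibria of the first-price auction earn a $1-2/e$ fraction of the second-highest value. Theorem 5 is an analogue for search, where a bid also changes the order and bidders disagree about reach.

# Appendices

## Appendix A: Search Values

*Proof of Lemma 1.* (a) Number the boxes in decreasing index order, and let $D_t=\prod_{s<t}\delta(1-p_s)$. Since $D_t-D_{t+1}=D_t(d+\delta p_t)$,
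$$W(p,y)=\sum_t(D_t-D_{t+1})\,z(p_t,y_t).$$
Write each index $z$ as $\int_0^\infty\mathbf 1\{z>\ell\}\,\mathrm d\ell$. For fixed $\ell$, the sum telescopes to the stated integrand.

(b) Let $b=\min\{\theta p,r\}$, so that $\theta p=b+(\theta p-r)_+$. In any order $\pi$, the reach of position $t$ under $p$ is at most its reach under $b$, and at most $\delta^{t-1}$. Hence
$$\theta W(p,y;\pi)\le W(b,y;\pi)+S\bigl((\theta p-r)_+y\bigr).$$
Part (a) gives $W(b,y)\le W(r,y)$.

(c) Number the boxes so that $e_t=p_ty_t$ is nonincreasing, and put $\lambda=\delta(1-\alpha)$. Then $W(\alpha p,y)\ge\alpha\sum_t\lambda^{t-1}e_t$. For each $k$,
$$\alpha\sum_{t\le k}\lambda^{t-1}=\frac{\alpha(1-\lambda^k)}{d+\delta\alpha}\ge\frac{\alpha(1-\delta^k)}{d+\delta\alpha}=\Gamma\sum_{t\le k}\delta^{t-1}.$$
Multiply by $e_k-e_{k+1}\ge0$, with $e_{M+1}=0$, and sum over $k$. $\square$

## Appendix B: Takeovers and Reach

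Fix a pure equilibrium of RW, or a pure equilibrium of RWSP satisfying (FLOOR). For RW, put $y=v$, $\beta=1$, and $m=1$. For RWSP, put $m=2$. At most $m$ agents hold a role on any box.

Let $u_h$ be the equilibrium utility of agent $h$, and define
$$R=W(\widehat q,y),\qquad F(\ell)=\prod_{j:\,\zeta_j>\ell}\delta(1-\widehat q_j),\qquad\rho_h(\ell)=\prod_{j:\,\zeta_j>\ell}\delta(1-p_h^j).$$
Both functions are nondecreasing and right-continuous. Revenue is at least $R=\int_0^\infty(1-F)$.

### B.1 Outsiders and reference reports

Fix an integer $L\ge1$, and put $\kappa=\delta^L/\beta$. An *outsider* is an agent with no role in the first $L$ positions. All but at most $mL$ agents are outsiders.

When box $j$ is executed, no agent gains more than $y_j/\beta$. An agent $h$ whose first role is in position $t$ therefore has $u_h\le\delta^{t-1}W(p_h,y)/\beta$. Consequently, if $W(p_h,y)\le\Lambda$ for all outsiders, then
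$$u_h\le\kappa\Lambda\ \text{ for each outsider},\qquad\sum_{h\text{ outsider}}u_h\le\frac md\,\kappa\Lambda.\tag{B.1}$$

Fix a level $x>0$ with $F(x)>\delta^L$, and let $H=\{j:\zeta_j>x\}$. Since $\delta^{|H|}\ge F(x)$, the set $H$ occupies fewer than $L$ initial positions. No outsider has a role in $H$. Also $\widehat q_j<1$ on $H$, because $F(x)>0$.

Call box $j$ *available* if $y_j>x$. Every box in $H$ is available. For an available box, put $\ell_j=\max\{\zeta_j,x\}<y_j$, and let $r_j\in[\widehat q_j,1)$ solve $z(r_j,y_j)=\ell_j$. For any other box, put $r_j=1$. Thus $r=\widehat q$ on $H$, and all other indices under $r$ are at most $x$. Lemma 1(a) gives
$$W(r,y)\le x+\int_x^\infty(1-F)\le x+R.\tag{B.2}$$

### B.2 The takeover inequality

**Lemma B.1.** *Let $T$ be a list of distinct available boxes along which $\ell_j$ is nonincreasing. For $j\in T$, let $P_j$ consist of the boxes with $\zeta_k>\ell_j$ and the boxes listed before $j$. Every outsider $h$ satisfies*
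$$u_h\ge\sum_{j\in T}y_j\Bigl[p_h^j\prod_{k\in P_j}\delta(1-p_h^k)-r_j\prod_{k\in P_j}\delta(1-r_k)\Bigr].$$

*Proof.* Fix a small $\eta>0$. In RWSP, agent $h$ bids $(1-\eta)y_j$ on every box. The highest bid of the other agents is at least $y_j$, and their second-highest is at most $y_j$. The new price therefore lies in $[(1-\eta)y_j,y_j]$, and $h$ can be a writer only at price zero.

In both mechanisms, $h$ makes the following probability reports.

- On $j\in T$, it makes the report whose index at the new price is $\ell_j+\eta_j$. Here the numbers $\eta_j\in(0,\eta)$ decrease strictly along the list. This report exceeds $\widehat q_j$ and tends to $r_j<1$ as $\eta\to0$.
- On $k\in H\setminus T$, it reports $(1-\eta)\widehat q_k$. Another agent still reports $\widehat q_k$.
- On every other box, it reports $\eta$. The resulting index is at most $x$.

For small $\eta$, agent $h$ is the unique highest reporter on each $j\in T$, and the boxes before $j$ are exactly $P_j$. These comparisons are strict, so they do not depend on the tie rule.

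Under either payment rule, the reader surplus on $j$ tends to the displayed summand. Any other role of $h$ has nonnegative receipts and a payment tending to zero. Apply the equilibrium inequality and let $\eta\to0$. $\square$

### B.3 The reach inequality

**Lemma B.2.** *For every outsider $h$ and every $\ell\ge x$,*
$$\rho_h(\ell)\ge F(\ell)-u_h/x.$$

*Proof.* Write $p=p_h$. Group the boxes with $\zeta_k>\ell$ by equal index, and process the groups from highest to lowest. Let $\rho$ and $D$ be the products of $\delta(1-p_k)$ and $\delta(1-\widehat q_k)$ over the boxes processed so far. We build a list $T$ and track the deficit $(D-\rho)_+$, which starts at zero.

While the current group contains an unprocessed box $k$ with $g_k:=\rho p_k-D\widehat q_k>0$, append $k$ to $T$ and process it. The difference $D-\rho$ becomes $\delta(D-\rho+g_k)$, so the deficit grows by at most $g_k$.

Then process the remaining set $A$ of that group at once. Each $k\in A$ has $\rho p_k\le D\widehat q_k$. If $\rho\ge D$, then $p_k\le\widehat q_k$ on $A$, and the deficit stays zero. Otherwise put $\theta=\rho/D<1$. The function $t\mapsto\prod_A(1-tp_k)$ is convex on $[0,1]$, so
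$$\prod_A(1-\widehat q_k)\le\prod_A(1-\theta p_k)\le1-\theta+\theta\prod_A(1-p_k).$$
Multiplying by $\delta^{|A|}D$ shows that the deficit does not grow.

At the end, $F(\ell)-\rho_h(\ell)\le\sum_Tg_k$. When $k$ was appended, the processed set was exactly $P_k$. Lemma B.1 therefore gives $u_h\ge\sum_Ty_kg_k\ge x\sum_Tg_k$. $\square$

## Appendix C: Pure-Equilibrium Revenue

We prove Theorems 2 and 6 in the notation of Appendix B.

### C.1 The sharp bound

Put $\gamma=\frac95\beta^{-1/4}e^{-dK/(4m)}$. The first inequality of each theorem follows from
$$R\ge(1-5\gamma)\,W(p^{[K]},y).\tag{C.1}$$
We may assume $\gamma<1/5$, which implies $dK/m>8$. Take $L=\lfloor K/m-1/d\rfloor$. Then $dL>dK/m-2>0$. Since $e^2<(9/5)^4$,
$$K-mL\ge m/d,\qquad\kappa\le e^{2-dK/m}/\beta<\gamma^4.\tag{C.2}$$

Let $\Lambda$ be the largest of $W(p^{[K]},y)$ and the values $W(p_h,y)$ of the outsiders. We may assume $\Lambda>0$. Choose
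$$x=\min\{\ell\ge\gamma\Lambda:F(\ell)\ge\gamma\}.$$
Then $F(x)\ge\gamma>\delta^L$, as Appendix B requires. By (B.1) and Lemma B.2, every outsider satisfies
$$u_h<\gamma^3x,\qquad\rho_h(\ell)\ge(1-\gamma)F(\ell)\quad(\ell\ge x).\tag{C.3}$$

**One outsider.** Put $\theta=1-3\gamma$ and $E_h=\{j:\theta p_h^j>r_j\}$. These boxes are available because $r_j<1$. List them by nonincreasing $\ell_j$. Let $T$ be the shortest initial segment with $\sum_T(d+\delta p_h^j)\ge\gamma$, or the whole list if no such segment exists.

Fix $j\in T$. Since $\delta(1-p)=1-(d+\delta p)$, the product of $\delta(1-p_h^k)$ over the boxes listed before $j$ is at least $1-\gamma$. With (C.3), this gives
$$\prod_{k\in P_j}\delta(1-p_h^k)\ge(1-2\gamma)F(\ell_j),\qquad\prod_{k\in P_j}\delta(1-r_k)\le F(\ell_j).$$
Lemma B.1 now yields
$$u_h\ge\sum_{j\in T}F(\ell_j)\bigl[(1-2\gamma)p_h^j-r_j\bigr]y_j\ge\gamma^2\sum_{j\in T}p_h^jy_j.$$

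On $E_h$ we have $z(p_h^j,y_j)\ge x$, that is, $p_h^jy_j\ge(d+\delta p_h^j)x$. If $\sum_T(d+\delta p_h^j)\ge\gamma$, then $u_h\ge\gamma^3x$, contrary to (C.3). Hence $T=E_h$, and
$$\sum_j(\theta p_h^j-r_j)_+\,y_j\le u_h/\gamma^2\le\gamma^2\Lambda.\tag{C.4}$$

**Averaging over outsiders.** By (C.2), each box $j$ has at least $m/d$ outsiders with $p_h^j\ge p_j^{[K]}$. Sum the first inequality of (C.4) over all outsiders and use (B.1):
$$\sum_j(\theta p_j^{[K]}-r_j)_+\,y_j\le\frac d{m\gamma^2}\sum_{h\text{ outsider}}u_h\le\gamma^2\Lambda.\tag{C.5}$$

**Returning to revenue.** Apply Lemma 1(b) to the belief vector that attains $\Lambda$. By (C.4) or (C.5),
$$W(r,y)\ge(\theta-\gamma^2)\Lambda\ge(1-4\gamma)\Lambda.$$
If $x=\gamma\Lambda$, then (B.2) gives $R\ge(1-5\gamma)\Lambda$. Otherwise $F<\gamma$ on $[0,x)$, and (B.2) gives
$$R\ge(1-\gamma)x+\int_x^\infty(1-F)\ge(1-\gamma)W(r,y)\ge(1-5\gamma)\Lambda.$$
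This proves (C.1). Finally, $W(p^{[K]},y)\ge\beta W(p^{[K]},v^{\max})$, so (CAP) gives (KV-SHARP) and (RV-SHARP).

### C.2 RW at depth $K_0$

Take $L=L_0$. Let $b_j$ be the highest outsider belief on box $j$, and put $\Lambda=W(b,v)$. Since $b\ge p^{[K_0]}$, it suffices by (CAP) to prove $R\ge\Lambda/39$. By (B.1), every outsider has $u_h\le d\Lambda/2$.

Suppose $F(x)>\delta^L$ and $0\le\theta\le\rho_h(x)$ for all outsiders. For an available box $j$, apply Lemma B.1 with $T=(j)$ to an outsider attaining $b_j$. This gives $(\theta b_j-r_j)v_j\le d\Lambda/2$. The same inequality is trivial for unavailable boxes. Lemma 1(b) therefore gives
$$\theta\Lambda\le W(r,v)+\Lambda/2.\tag{C.6}$$

The first payment shows that $R\ge d\max_j\zeta_j$. For $x>R/d$, the set $H$ is thus empty, $W(r,v)\le x$, and we may take $\theta=1$. Letting $x\downarrow R/d$ in (C.6) gives $R\ge d\Lambda/2$.

Suppose now that $R<\Lambda/39$. Then $d<2/39$. At $x=\Lambda/6$, we have $F(x)\ge1-R/x>33/39>\delta^L$. Lemma B.2 gives $\rho_h(x)\ge F(x)-3d>27/39$. Equations (C.6) and (B.2) then yield
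$$\tfrac{27}{39}\Lambda\le\tfrac16\Lambda+R+\tfrac12\Lambda<\tfrac{27}{39}\Lambda,$$
a contradiction.

### C.3 RW at depth two

Take $L=1$ and $x>R/d$, so that $H$ is empty. Let an outsider $h$ list all available boxes in its own index order. By Lemma 1(a), omitting the unavailable boxes reduces $W(p_h,v)$ by at most $x$. The payments in Lemma B.1 total at most $W(r,v)\le x$. Hence
$$W(p_h,v)-2x\le u_h\le\delta W(p_h,v).$$
Letting $x\downarrow R/d$ gives $W(p_h,v)\le2R/d^2$.

Under (PC-2), some outsider has $W(p_h,v)\ge\alpha\max_jp_j^{[1]}v_j\ge\alpha d\operatorname{OPT}$. Thus $R\ge\alpha d^3\operatorname{OPT}/2$. This completes the proofs of Theorems 2 and 6. $\square$

## Appendix D: Matching Equilibria

### D.1 A lower bound on the benchmark

**Lemma D.1.** *Suppose that, on each of $N\ge2$ boxes, one agent has belief $s$ and value $V$ and a second agent has belief $\eta<s$. Then*
$$\operatorname{OPT}\ge sV\sum_{t=1}^N\bigl(\delta(1-\eta)\bigr)^{t-1}.$$

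*Proof.* Offer the following contract, which takes effect only if both agents accept. The mechanism inspects these boxes, gives the first success to the first agent, and charges that agent the displayed amount. If box 1 succeeds, the second agent pays $X$ to the first. If box 2 is reached and succeeds, the first pays $X/(\delta(1-\eta))$ to the second.

The second agent expects zero from these transfers. The first expects $sX(s-\eta)/(1-\eta)$. For large $X$, acceptance is therefore individually rational and is an equilibrium.

At decision $t$, use a prior with marginal $\eta$ on the earlier boxes and $s$ on box $t$. These priors establish (CERT). $\square$

### D.2 Proof of Proposition 3

We may assume $K\ge2$. Fix $M\ge2$ and $s<1$, and put $a=\alpha s$ and $\lambda=\delta(1-a)$. If $\alpha<1$, take $s$ close enough to one that $1-s\le(s-a)a$. Choose $\eta>0$ with $M\eta/\beta\le\lambda^Ma$. Each agent has the same type on every box.

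| Agent | Belief | Value and value bid | Probability report |
|---|---|---|---|
| Optimist | $s$ | $1/\beta$ | $a$ on box 1, $\eta$ elsewhere |
| $K$ rivals | $a$ | $1$ | $a$ |
| Pessimist | $\eta$ | $0$ | $\eta$ |

For RW, set $\beta=1$ and $v_j=1$, and ignore the value column. Fixed priorities favor the optimist among agents and box 1 among boxes.

All prices equal one, and the competition and Envy-Free conditions hold. The optimist reads box 1 with surplus $s-a$. A rival reads each other box with surplus zero. In both mechanisms, revenue is $W(a\mathbf 1,\mathbf 1)\le a/(d+\delta a)$.

Consider a unilateral deviation, and number the boxes in the resulting order $\pi$. The adopted reports satisfy $q_t\ge a$, with equality unless the deviator is the reader. The prices satisfy $1\le y_t\le1/\beta$. The payment in position $t$ is at least $D_tq_ty_t$, where $D_t=\prod_{k<t}\delta(1-q_k)\le\lambda^{t-1}$.

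Split utility into reader surplus and writer surplus. No deviation raises writer surplus. Rivals and the pessimist value no box above its price. The optimist cannot change any price, its beliefs are symmetric across boxes, and it already writes every box when $\beta<1$. It remains to bound reader surplus.

**The pessimist.** Its receipts are at most $M\eta/\beta$. The first box it reads costs at least $\lambda^Ma$, so it cannot gain.

**A rival.** Its surplus is at most the sum of $(\lambda^{t-1}a-D_tq_t)y_t$ over the positions it reads. This expression is nonnegative in all other positions. The surplus is therefore at most $W(a\mathbf 1,y;\pi)-W(q,y)$, which is nonpositive by Lemma 1(a).

**The optimist.** If $\alpha=1$, the rival's argument applies. Let $\alpha<1$. Prices remain one, so $q_1$ is the largest adopted report. If $q_1\ge a+1-s$, the optimist reads the first box, and its surplus is at most $1-q_1\le s-a$. Otherwise $1-q_t>s-a$ for all $t$. Reading position $t\ge2$ then yields at most
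$$\delta^{t-1}\bigl[(1-s)^{t-1}-(s-a)^{t-1}a\bigr]\le0,$$
and reading the first position yields at most $s-a$.

The profile is thus an equilibrium. By Lemma D.1,
$$\frac{\operatorname{Rev}}{\operatorname{OPT}}\le\frac{\alpha\beta}{(d+\delta\alpha s)\sum_{t\le M}(\delta(1-\eta))^{t-1}}.$$
Take $s$ near one, $M$ large, and then $\eta$ small. The right side approaches $\beta\Gamma$. $\square$

*Remark (side transfers).* The exact constant uses the transfers that dynamic NBR permits. For RW, the order $\min\{\alpha,d\}$ is tight without them. The instance above with one box gives the ratio $\alpha$.

For the order $d$, take unit values and $K$ rivals who believe and report $1/2$ everywhere. Add one specialist per box, with belief $1/4$ on that box and $\eta\le1/(4M)$ elsewhere. Specialists report zero and lose ties. A specialist who reads anything pays more than $1/2$ and receives at most $1/2$, and the rival argument is unchanged. This equilibrium earns at most one. Selling each box to its specialist earns nearly $1/(4d)$ when $M$ is large.

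## Appendix E: The Necessary Depth

*Proof of Proposition 4.* Put $N=\lfloor1/(2d)\rfloor-1$ and $c=4K\alpha\le1/2$. Then $N\ge1/(4d)\ge K$ and $\delta^{N+1}\ge1/2$. Let $q\in(0,1)$ solve $z(q,1)=c$. Choose $s$ sufficiently close to one and then $\eta$ sufficiently small, and put $a=\alpha s$.

Box $A$ has value 2, boxes $C_0,\dots,C_N$ have value $c$, and boxes $B_1,\dots,B_N$ have value 1. Unlisted beliefs are $\eta$, and unlisted reports are zero.

- The *holder* has belief $s$ on $A$ and every $B_j$. It reports $a$ on $A$ and $q$ on every $B_j$.
- Each of $K$ *anchors* has belief $a$ on $A$ and every $C_i$. It reports $a$ on $A$, one on every $C_i$, and $q$ on every $B_j$.
- *Small agent* $i\in\{0,\dots,N\}$ has belief $s$ on $C_i$ and reports one there. If $i\ge1$, it also has belief $a$ on $B_i,\dots,B_{i+K-1}$, with subscripts modulo $N$.

Condition (PC-$K$) holds. Break index ties in the order $A,C_0,\dots,C_N,B_1,\dots,B_N$. On $A$ and the $B$-boxes, reader ties favor the holder and then the anchors. A tie on $C_i$ goes to small agent $i$ if that agent is tied and reads neither $A$ nor a $B$-box. Otherwise it follows a fixed priority with the anchors first. This rule is report-blind.

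Since $z(a,2)\ge a/d>c$, box $A$ is first. All other indices equal $c$. The holder reads $A$ and the $B$-boxes, and small agent $i$ reads $C_i$. Every payment after $C_0$ is zero, so revenue is at most $2a+c\le5K\alpha$.

Because there are at least two anchors, no unilateral deviation lowers an adopted report. Neither the holder nor an anchor can obtain a $C$-box by deviating.

**Small agents.** If small agent $i$ reads neither $A$ nor a $B$-box after deviating, the order is unchanged, and at best it keeps $C_i$. Otherwise it reads no $C$-box. Its receipts are then at most $Ka+2M\eta$ for $i\ge1$, and at most $2M\eta$ for $i=0$. As $s\to1$ and $\eta\to0$, its current utility tends to at least $c/2=2K\alpha$ for $i\ge1$, and to $\delta c\alpha>0$ for $i=0$. It cannot gain.

**Anchors.** An anchor reads a box only by outbidding, and an outbid $B$-box precedes all $C$-boxes. If it reads some $B$-box but not $A$, it pays at least $\delta(1-a)q$ and receives at most $N\eta$. If it reads $A$, its boxes form an initial segment on which its reports exceed its beliefs. By Lemma 1(a), it then pays at least what it expects to receive.

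**The holder.** Its current utility is at least $2(s-a)\ge1$. Without $A$, it receives at most one. Suppose it reads $A$ and outbids on some $B$-box. Then it reads an initial segment containing both boxes, pays at least $2a+\delta(1-a)q$, and receives at most 2. This is unprofitable once $2(1-s)\le\delta(1-a)q$. Any other deviation preserves the order and can only raise the payment for $A$ or surrender free $B$-boxes.

The profile is therefore an equilibrium. Apply Lemma D.1 to the $B$-boxes, the holder, and an anchor. It gives $\operatorname{OPT}\ge N/3\ge1/(12d)$. The revenue ratio is at most $60K\alpha d$, and $\Gamma\ge\alpha/2$ because $\alpha\le d$. $\square$

## Appendix F: Coarse Correlated RW Revenue

*Proof of Theorem 5.* Let $u_h$ now denote expected utility, and fix $x>128\,\mathbb E[\operatorname{Rev}]$. The event $G=\{\operatorname{Rev}\le x/32\}$ has probability at least $3/4$. For a realized profile, put
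$$H=\{j:\zeta_j\ge x\},\qquad Q=\sum_{j\in H}\widehat q_jv_j,\qquad D=\prod_{j\in H}\delta(1-\widehat q_j).$$
Revenue is at least $(1-D)x$ and at least $DQ$. On $G$, it follows that $D\ge1/2$ and $Q\le2\operatorname{Rev}$. Hence
$$Q\le x/16\ \text{ on }G,\qquad\mathbb E[\mathbf 1_GQ]\le x/64.\tag{F.1}$$

### F.1 A fixed deviation

Fix agent $h$. The *mass* of a set of boxes is the sum of $d+\delta p_h^k$ over that set. Call box $k$ *contested* if another agent reports more than $p_h^k/4$ on it.

Take a set $T$ and numbers $c_j\le p_h^j$ with $z(c_j/4,v_j)\ge x$ for $j\in T$. Put $\mu=\sum_Tc_jv_j$. Let $h$ report $c_j/4$ on $T$ and zero elsewhere. Suppose that, for every box $j\in T$ it wins, the uncontested boxes ahead of $j$ have mass at most $1/4$. We claim that
$$u_h\ge\frac\mu8-\mathbb E\Bigl[\mathbf 1_G\sum_{j\in T\cap H}\widehat q_jv_j\Bigr].\tag{F.2}$$
Here $H$ and $\widehat q$ refer to the profile before the deviation.

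A contested box $k$ ahead of $j$ lies in $H$ and satisfies
$$d+\delta p_h^k\le4(d+\delta\widehat q_k)\le4\widehat q_kv_k/x.$$
On $G$, these boxes have total mass at most $1/4$ by (F.1). Agent $h$ therefore assigns $j$ reach at least $1/2$ and gains at least $c_jv_j/4$ from it. A lost box $j\in T$ lies in $H$ and has $c_j/4\le\widehat q_j$.

Thus the deviation yields at least $\mu/4-\sum_{T\cap H}\widehat q_jv_j$ on $G$, and at least $-\mu/4$ elsewhere. Taking expectations proves (F.2). The same argument, followed by a limit, applies when the reports on $T$ are raised by arbitrarily small amounts.

### F.2 Light agents

Let $\sigma_h$ be the expected sum of $\delta^{t-1}$ over the positions that $h$ reads. Then $\sum_h\sigma_h\le1/d$ and $u_h\le\sigma_h\max_jp_h^jv_j$. Call $h$ *light* if $\sigma_h<1/256$. At most $256/d$ agents are not light.

Fix a light agent $h$. Put $w_j=z(p_h^j/4,v_j)$, and list $J_h=\{j:w_j\ge x\}$ by nonincreasing $w_j$. Let $T$ be the shortest initial segment of mass at least $1/4$, or all of $J_h$ if there is none. Use $c_j=p_h^j$, and raise the reports slightly so that their indices decrease strictly along the list.

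An uncontested box ahead of a won box $j$ must be listed before $j$. The hypothesis of (F.2) therefore holds, and $u_h\ge\mu/8-x/64$.

Next, every box satisfies $p_h^jv_j\le\max\{16\mu,4x\}$. This is clear on $T$. Outside $J_h$, use $p_h^jv_j\le4w_j<4x$. If $j\in J_h\setminus T$, then $T$ has mass at least $1/4$, so $\mu\ge w_j/4\ge p_h^jv_j/16$.

If $\mu\ge x/4$, these bounds give $\mu/16\le u_h\le16\sigma_h\mu$, which contradicts lightness. Thus $\mu<x/4$. The mass of $T$ is at most $\mu/x$, so $T=J_h$, and
$$J_h\text{ has mass below }1/4,\qquad u_h\le4x\sigma_h.\tag{F.3}$$

### F.3 Averaging

Let $J=\{j:z(p_j^{[K]}/4,v_j)\ge x\}$ and $\mu_J=\sum_Jp_j^{[K]}v_j$. Since $K\ge512/d$, we can assign each $j\in J$ to exactly $K'=\lceil256/d\rceil$ light agents with $p_h^j\ge p_j^{[K]}$.

Let each light agent use its assigned boxes as $T$, with $c_j=p_j^{[K]}$. An uncontested box ahead of a won box lies in $J_h$, so (F.3) supplies the hypothesis of (F.2). Summing (F.2) over light agents gives
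$$K'\Bigl(\frac{\mu_J}8-\frac x{64}\Bigr)\le\sum_{h\text{ light}}u_h\le\frac{4x}d\le\frac{K'x}{64}.$$
Hence $\mu_J\le x/4$.

Outside $J$, every index $z(p_j^{[K]},v_j)$ is at most $4x$. Apply Lemma 1(b) with $\theta=1$, taking $r$ equal to zero on $J$ and to $p^{[K]}$ elsewhere. This gives
$$W(p^{[K]},v)\le4x+\mu_J\le17x/4.$$
Letting $x\downarrow128\,\mathbb E[\operatorname{Rev}]$ proves the first claim of Theorem 5, and (CAP) gives the second. $\square$
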